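\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Td}{{\mathbb T^d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\ac}{{\mathrm{ac}}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
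\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Mean-Field Planning with Congestion]{Mean-Field Planning with Congestion:\\ Existence and Uniqueness in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a mean-field planning problem, both the initial and the final distribution of the players are prescribed. When the cost of motion depends on the density, as in congestion models, convex duality is not available, and solutions had been constructed only in one space dimension, for regular and positive data. We prove existence and uniqueness of weak solutions in every dimension.

For first-order problems, existence holds for arbitrary bounded marginals, which may vanish on large sets, and for every monotone superlinear Hamiltonian $H(p,m)$ with $H(0,0^+)<\infty$. No growth rate is prescribed. The value function is bounded, and the density never exceeds the maximum of the marginals. For marginals bounded away from zero, we also allow diffusion and measurable dependence on time and space. The density is unique under strict monotonicity. The results cover the singular Hamiltonians $|p|^\gamma/m^\alpha-g(m)$ for all $\gamma>1$ and the whole monotone range $0<\alpha\le 4(\gamma-1)/\gamma$.
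\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs) describe Nash equilibria among a continuum of interchangeable players \cite{LL,HMC}. In the \emph{planning problem}, proposed by Lions \cite{Lions}, the terminal cost is an unknown. It has to be chosen so that players who act in their own interest carry a given initial distribution to a given target. The problem is an equilibrium counterpart of optimal transport, to which it reduces when there is no interaction and no noise.

The theory is well developed for \emph{separable} Hamiltonians, $H_0(x,p)-f(x,m)$. Classical solutions were obtained in \cite{Lions,Por23}, and numerical methods in \cite{ACC}. Weak solutions were constructed by Porretta \cite{Por14} for second-order problems with quadratic growth. For first-order problems with power growth, they were constructed by Graber, M\'esz\'aros, Silva, and Tonon \cite{GMST} and by Orrieri, Porretta, and Savar\'e \cite{OPS}, who treat the system as the optimality condition of a convex minimization problem.

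A separable Hamiltonian cannot express that it is harder to move through a dense crowd. The standard model of this effect, also due to Lions, is
\begin{equation}\label{eq:lions}
H(p,m)=\frac{|p|^\gamma}{\gamma m^\alpha}-g(m),\qquad \gamma>1,\quad 0<\alpha\le\frac{4(\gamma-1)}{\gamma},
\end{equation}
with $g$ nondecreasing. The resulting system is monotone, but it is singular at $m=0$ and is not the optimality system of a control problem. With a \emph{given} terminal cost and nondegenerate diffusion, it was studied by Achdou and Porretta \cite{AP}. For first-order non-separable games with a terminal cost, see Mu\~noz \cite{Mun} and Gomes and \"U\c{c}er \cite{GU}.

Much less is known about planning with congestion. Gomes and Seneci \cite{GS} proved a priori bounds on the density of smooth positive solutions of the first-order model. The existence results that we know are one-dimensional and of first order. Bakaryan, Ferreira, and Gomes \cite{BFG} solved a variational inequality associated with \eqref{eq:lions} when $\gamma=2$, $g(m)=m^\vartheta$, and $\alpha<\min\{2,1+\vartheta\}$. Mimikos-Stamatopoulos and Mu\~noz \cite{MM} obtained classical solutions for a class of non-separable Hamiltonians $H(p,m)$. Both works require regular, strictly positive marginals. To our knowledge, existence has remained open in dimension $d\ge2$, and also in dimension one if the marginals vanish somewhere or if there is diffusion.

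We prove existence and uniqueness in each of these situations. Fix $T>0$ and $\nu\ge0$, and let $\Td=\RR^d/\mathbb Z^d$ and $Q=(0,T)\times\Td$. Set $Y=L^\infty(\Td)$ if $\nu=0$ and $Y=W^{1,\infty}(\Td)$ if $\nu>0$.

\begin{problem}\label{prob}
Let $H\colon Q\times\RR^d\times(0,\infty)\to\RR$, and let $m_0,m_T\in Y$ be probability densities. Find $m\ge0$ and $u$ such that
\begin{equation}\label{eq:mfp}
\begin{cases}
-u_t-\nu\Delta u+H(t,x,Du,m)=0&\text{in }Q,\\
m_t-\nu\Delta m-\div\big(mD_pH(t,x,Du,m)\big)=0&\text{in }Q,\\
m(0,\cdot)=m_0,\quad m(T,\cdot)=m_T&\text{in }\Td.
\end{cases}
\end{equation}
\end{problem}

Our standing hypotheses are the Lasry--Lions monotonicity condition (Assumption~\ref{as:mon}) and superlinearity in $p$ (Assumption~\ref{as:sup}). The former makes $H$ nonincreasing in $m$, and we set $H(t,x,p,0):=\sup_{m>0}H(t,x,p,m)\in\RR\cup\{+\infty\}$.

Write $\cL u=u_t+\nu\Delta u$. Let $\cU$ be the space of those $u\in L^1(0,T;W^{1,1}(\Td))$ for which $\cL u$ is a finite measure on $Q$, and let $(\cL u)^\ac$ be the density of its absolutely continuous part. For $u\in\cU$ and $\psi\in Y$, the function $t\mapsto\int_\Td u(t,x)\psi(x)\,dx$ has bounded variation (see Section~\ref{ss:sol}). We denote its one-sided limits at the endpoints by $\langle u(0),\psi\rangle$ and $\langle u(T),\psi\rangle$, and we put
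\[
\cB(u):=\langle u(0),m_0\rangle-\langle u(T),m_T\rangle .
\]

\begin{definition}[Weak solution]\label{def:sol}
A pair $(m,u)\in L^1(Q)\times\cU$ with $m\ge0$ is a \emph{weak solution} to Problem~\ref{prob} if there are $h\in L^1(Q)$ and $j\in L^1(Q;\RR^d)$ with the following properties.
\begin{enumerate}
\item A.e.\ in $\{m>0\}$, we have $h=H(t,x,Du,m)$ and $j=mD_pH(t,x,Du,m)$. A.e.\ in $\{m=0\}$, we have, for all $\bar p\in\RR^d$ and $\bar m>0$,
\begin{equation}\label{eq:vac}
\bar m\big(h-H(t,x,\bar p,\bar m)\big)+\big(\bar mD_pH(t,x,\bar p,\bar m)-j\big)\cdot(\bar p-Du)\ge0 .
\end{equation}
\item We have $-\cL u+h\le0$ in the sense of distributions in $Q$, and $-(\cL u)^\ac+h=0$ a.e.\ in $\{m>0\}$.
\item For all $\varphi\in C^\infty(\overline Q)$,
\begin{equation}\label{eq:fp}
\int_Q(j\cdot D\varphi-m\cL\varphi)=\int_\Td m_0\,\varphi(0,\cdot)-\int_\Td m_T\,\varphi(T,\cdot).
\end{equation}
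\item The function $j\cdot Du-mh$ is integrable, and $\int_Q(j\cdot Du-mh)=\cB(u)$.
\end{enumerate}
\end{definition}

\begin{remark}
Conditions (2)--(4) follow the usual relaxed formulation of first-order and degenerate MFGs \cite{CG,CGPT,GMST,OPS,GU}. Condition \eqref{eq:vac} extends the nonlinearities to the vacuum by monotonicity. It implies $h\ge H(t,x,Du,0)$, and it is equivalent to this inequality when $j=0$. For \eqref{eq:lions}, it says that $Du=0$, $j=0$, and $h\ge-g(0)$ in the vacuum. The one exception is $\gamma=\alpha=2$, where it permits a nonzero flux (see Section~\ref{sec:cong}).
\end{remark}

Our first theorem concerns marginals that are bounded away from zero. It allows diffusion and measurable dependence on $(t,x)$. Besides the standing hypotheses, it requires that $H(t,x,0,m)\to-\infty$ as $m\to\infty$ (Assumption~\ref{as:coup}) and that the Hamiltonians at different points $x$ be comparable (Assumption~\ref{as:comp}).

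\begin{theorem}\label{thm:pos}
Let $\nu\ge0$, and suppose that Assumptions~\ref{as:mon}--\ref{as:comp} hold. If $\essinf m_0>0$ and $\essinf m_T>0$, then Problem~\ref{prob} has a weak solution.
\end{theorem}

The second theorem is our main result. The marginals may now vanish; for instance, they may be normalized indicator functions of disjoint sets. The duality estimate behind Theorem~\ref{thm:pos} then degenerates, and we replace it by a maximum principle.

\begin{theorem}\label{thm:vac}
Let $\nu=0$, and let $H=H(p,m)$ satisfy Assumptions~\ref{as:mon} and~\ref{as:sup}. Given bounded probability densities $m_0$ and $m_T$, set
\[
M=\max\{\|m_0\|_\infty,\|m_T\|_\infty\},\qquad \underline m=\min\{\essinf m_0,\essinf m_T\}.
\]
If $\underline m=0$, suppose that $H(0,0)<\infty$. Then Problem~\ref{prob} has a weak solution such that
\[
0\le m\le M\quad\text{and}\quad|u|\le C\quad\text{a.e.\ in }Q,
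\]
where $C$ depends only on $d$, $T$, $H$, $M$, and $\underline m$.
\end{theorem}

The third theorem gives stability and uniqueness among all weak solutions. Its hypothesis Assumption~\ref{as:comp} is automatic when $H$ does not depend on $x$.

\begin{theorem}\label{thm:uniq}
Let $\nu\ge0$, and suppose that Assumptions~\ref{as:mon} and~\ref{as:comp} hold. For $i=1,2$, let $(m^i,u^i)$ be a weak solution with marginals $m_0^i,m_T^i$ and associated functions $h^i,j^i$. Then
\begin{equation}\label{eq:stab}
\begin{aligned}
0&\le\int_Q\big[(j^1-j^2)\cdot(Du^1-Du^2)-(h^1-h^2)(m^1-m^2)\big]\\
&\le\langle(u^1-u^2)(0),m_0^1-m_0^2\rangle-\langle(u^1-u^2)(T),m_T^1-m_T^2\rangle .
\end{aligned}
\end{equation}
If the marginals coincide and \eqref{eq:mon} is strict whenever $m\ne\tilde m$, then $m^1=m^2$ a.e. If, moreover, $H$ is strictly convex in $p$, then $Du^1=Du^2$ a.e.\ in $\{m^1>0\}$.
\end{theorem}

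For the solutions of Theorem~\ref{thm:vac}, the last line of \eqref{eq:stab} is at most $C(\|m_0^1-m_0^2\|_{L^1}+\|m_T^1-m_T^2\|_{L^1})$.

For congestion models, the three theorems lead to the following statement. Consider
\begin{equation}\label{eq:model}
H(t,x,p,m)=a(t,x)\frac{|p|^\gamma}{(m+\mu)^\alpha}-k(t,x)g(m)-V(t,x),
\end{equation}
where $\gamma$ and $\alpha$ are as in \eqref{eq:lions}, $\mu\ge0$, and $g\colon[0,\infty)\to[0,\infty)$ is continuous and nondecreasing. The coefficients $a,k,V$ are bounded and measurable, with $\inf a>0$ and $\inf k>0$.

\begin{corollary}\label{cor:cong}
Let $H$ be given by \eqref{eq:model}. For all $d\ge1$ and $T>0$, Problem~\ref{prob} has a weak solution in each of the following cases.
\begin{itemize}
\item \textbf{Marginals with vacuum:} $\nu=0$, the coefficients are constant, and $m_0,m_T$ are arbitrary bounded probability densities. Here, $g\equiv0$ is allowed.
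\item \textbf{Diffusion and variable coefficients:} $\nu\ge0$, $g$ is unbounded, and $m_0,m_T\in Y$ are bounded away from zero.
\end{itemize}
If $g$ is strictly increasing or if $\alpha<4(\gamma-1)/\gamma$, then $m$ is unique, and so is $Du$ in $\{m>0\}$.
\end{corollary}

The theorems are not tied to power growth. For example, Theorems~\ref{thm:vac} and~\ref{thm:uniq} apply to $H=e^{|p|^2}+|p|^2/m-e^m$. They do have limits. We do not treat unbounded marginals, or vanishing marginals together with $x$-dependence or diffusion. For $\nu>0$, we do not claim that $\cL u=h$ as distributions, so our notion is weaker than the one used in \cite{Por14} for separable Hamiltonians of quadratic growth.

The proofs have three ingredients. The first is an approximation by a coercive monotone equation. Monotonicity was used as an existence method for MFGs in \cite{FG}. We regularize by an infimal convolution of $H$ together with a low-order elliptic term. This device, and the computation showing that it preserves monotonicity, are due to Ferreira, Gomes, and \"U\c{c}er \cite{FGU}, who applied them to stationary games.

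The second is a maximum principle for the approximate problem (Proposition~\ref{prop:max}). Following Lions \cite{Lions}, we view the first-order system as one elliptic equation in space-time. We compare its solution with its own translates, as in classical gradient estimates (see \cite{HS}). The boundary values of $u$ are unknown, so the comparison leaves boundary terms with no sign. The new observation is that these terms are controlled by a derivative with respect to the length of the translation. No smoothness of the solution is needed.

The third is a passage to the limit with $L^1$ bounds only. It combines Koml\'os' theorem \cite{Kom}, a pointwise version of Minty's argument \cite{Min} in the form due to Fitzpatrick \cite{Fit}, and a symmetric doubling of the space variable. The doubling is close to the mollification argument in the uniqueness proof of \cite{AP}.

Section~\ref{sec:prel} contains the assumptions and the tools shared by all the proofs. Theorems~\ref{thm:pos}, \ref{thm:vac}, and~\ref{thm:uniq} are proved in Sections~\ref{sec:pos}, \ref{sec:vac}, and~\ref{sec:uniq}, and Corollary~\ref{cor:cong} in Section~\ref{sec:cong}.

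\section{Preliminaries}\label{sec:prel}

We first encode the nonlinearities of \eqref{eq:mfp} in a monotone graph and derive pointwise estimates on it. We then recall two classical theorems and prove an integration-by-parts inequality.

\subsection{Notation}

We write $s^\pm=\max\{\pm s,0\}$. Constants $C$ may change from line to line, but they never depend on the regularization parameter $\eps$ unless this is indicated. We omit $(t,x)$ in pointwise arguments.

A \emph{state} is a vector $Z=(m,j,h,p)\in\RR\times\RR^d\times\RR\times\RR^d$. Accents and indices on $Z$ carry over to its components. We define
\begin{gather*}
e(Z)=p\cdot j-hm,\qquad b(Z,\tilde Z)=p\cdot\tilde j+\tilde p\cdot j-h\tilde m-\tilde hm,\\
\Gamma(Z)=e(Z)^++h^+,\qquad N(Z)=1+|Z|+|e(Z)|.
\end{gather*}
The form $b$ is bilinear, $b(Z,Z)=2e(Z)$, and
\begin{equation}\label{eq:polar}
e(Z-\tilde Z)=e(Z)+e(\tilde Z)-b(Z,\tilde Z).
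\end{equation}
If $0<s<1$ and $Z_s$ is any state with $(m_s,p_s)=(1-s)(m,p)+s(\tilde m,\tilde p)$, then
\begin{equation}\label{eq:seg}
e(\tilde Z-Z)=\frac{e(Z_s-Z)}{s}+\frac{e(\tilde Z-Z_s)}{1-s}.
\end{equation}
For $m>0$, we put $Z_H(p,m)=\big(m,\,mD_pH(p,m),\,H(p,m),\,p\big)$.

\subsection{Assumptions}

\begin{assumption}\label{as:mon}
$H$ is measurable in $(t,x)$, and it is bounded on $Q\times E$ for every compact $E\subset\RR^d\times(0,\infty)$. For each $(t,x)$, the functions $H$ and $D_pH$ are continuous in $(p,m)$, and
\begin{equation}\label{eq:mon}
\big(mD_pH(p,m)-\tilde mD_pH(\tilde p,\tilde m)\big)\cdot(p-\tilde p)-\big(H(p,m)-H(\tilde p,\tilde m)\big)(m-\tilde m)\ge0
\end{equation}
for all $p,\tilde p\in\RR^d$ and $m,\tilde m>0$.
\end{assumption}

The left-hand side of \eqref{eq:mon} is $e(Z_H(p,m)-Z_H(\tilde p,\tilde m))$. The cases $m=\tilde m$ and $p=\tilde p$ show that $H$ is convex in $p$ and nonincreasing in $m$. By convexity, $D_pH$ is also bounded on the sets $Q\times E$. We note that every convex $F\in C^1(\RR^d)$ satisfies
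\begin{equation}\label{eq:cvx}
\big(mDF(p)-\tilde mDF(\tilde p)\big)\cdot(p-\tilde p)-\big(F(p)-F(\tilde p)\big)(m-\tilde m)\ge0\qquad(m,\tilde m\ge0),
\end{equation}
because the coefficients of $m$ and of $\tilde m$ are both nonnegative.

\begin{assumption}\label{as:sup}
For each $m>0$, we have $\inf_QH(\cdot,\cdot,p,m)/|p|\to\infty$ as $|p|\to\infty$.
\end{assumption}

\begin{assumption}\label{as:coup}
We have $\sup_QH(\cdot,\cdot,0,m)\to-\infty$ as $m\to\infty$.
\end{assumption}

The last assumption is stated in terms of the \emph{graph} of $H$,
\[
\cG(t,x):=\big\{Z:\ m\ge0\ \text{ and }\ e(Z-Z_H(\bar p,\bar m))\ge0\ \text{ for all }\bar p\in\RR^d,\ \bar m>0\big\}.
\]

\begin{assumption}\label{as:comp}
There is $C>0$ such that $b(Z,\tilde Z)\le C\big(N(Z)+N(\tilde Z)\big)$ for all $t$, $x$, $\tilde x$, all $Z\in\cG(t,x)$, and all $\tilde Z\in\cG(t,\tilde x)$.
\end{assumption}

\begin{remark}\label{rem:comp}
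By \eqref{eq:polar} and Lemma~\ref{lem:graph}(c) below, Assumption~\ref{as:comp} follows from Assumption~\ref{as:mon} when $H$ is independent of $x$. It is preserved when a bounded potential $V(t,x)$ is added to $H$, since this only shifts $h$ by $V$. We verify it for \eqref{eq:model} in Section~\ref{sec:cong}.
\end{remark}

\subsection{Estimates on the Hamiltonian}

\begin{lemma}\label{lem:graph}
Under Assumption~\ref{as:mon}, the following statements hold at each $(t,x)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A state with $m>0$ belongs to $\cG$ if and only if it equals $Z_H(p,m)$.
\item If $(0,j,h,p)\in\cG$, then $h\ge H(p,0)$. If $h\ge H(p,0)$, then $(0,0,h,p)\in\cG$.
\item We have $e(Z-\tilde Z)\ge0$ for all $Z,\tilde Z\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One implication is \eqref{eq:mon}. For the other, take $(\bar p,\bar m)=(p,m)+s(\pi,\varrho)$ with $(\pi,\varrho)$ arbitrary, divide by $s$, and let $s\to0^\pm$.

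(b) For $m=0$, the inequality that defines $\cG$ is \eqref{eq:vac}, with $p$ in place of $Du$. The choice $\bar p=p$ gives the first claim. If $j=0$, the left-hand side of \eqref{eq:vac} is at least $\bar m(h-H(p,\bar m))$ by convexity, which gives the second.

(c) By (a), only the case $m=\tilde m=0$ needs proof. Add the two defining inequalities with $\bar p=(p+\tilde p)/2$ and $\bar m\le1$. Since $H(\bar p,\bar m)\ge H(\bar p,1)$, we get
\[
\tfrac12e(Z-\tilde Z)+\bar m\big(h+\tilde h-2H(\bar p,1)\big)\ge0 .
\]
Now let $\bar m\to0$.
\end{proof}

Thus, condition (1) of Definition~\ref{def:sol} says that $(m,j,h,Du)\in\cG$ a.e. The next lemma takes the place of growth conditions. It turns an $L^1$ bound on $\Gamma$ into equi-integrability of the other quantities.

\begin{lemma}\label{lem:key}
Suppose that Assumptions~\ref{as:mon} and~\ref{as:sup} hold. For each $\delta>0$, there is $C_\delta$ such that, for all $(t,x)$ and all $Z\in\cG(t,x)$,
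\begin{equation}\label{eq:key}
|p|+|j|+h^-+e(Z)^-\le\delta\,\Gamma(Z)+C_\delta(1+m).
\end{equation}
If Assumption~\ref{as:coup} also holds, then
\begin{equation}\label{eq:keym}
m\le\delta\,\Gamma(Z)+C_\delta .
\end{equation}
\end{lemma}

\begin{proof}
Call a quantity \emph{controlled} if, for each $\delta>0$, it is bounded above by an expression of the form on the right of \eqref{eq:key}. For $\bar Z=Z_H(\bar p,\bar m)$, the definition of $\cG$ and \eqref{eq:polar} give
\begin{equation}\label{eq:star}
p\cdot\bar j+\bar p\cdot j\le e(Z)+\bar mh+\bar hm+e(\bar Z).
\end{equation}
Let $L>0$ be arbitrary.

Suppose that $m\le1$. Then $h\ge H(p,1)\ge L|p|-C_L$, so $|p|$ is controlled. If $j\ne0$, we use \eqref{eq:star} with $\bar m=1$ and $\bar p=Lj/|j|$ to get $L|j|\le\Gamma(Z)+C_L(1+|p|)$. Hence $|j|$ is controlled.

Suppose that $m>1$. By convexity,
\begin{equation}\label{eq:fen}
\bar p\cdot j\le e(Z)+mH(\bar p,m)\le e(Z)+mH(\bar p,1)\qquad\text{for all }\bar p .
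\end{equation}
Thus $L|j|\le\Gamma(Z)+C_Lm$, and $|j|$ is controlled. If $p\neq0$, take $\bar m=1$ and $\bar p=Rp/|p|$. For $R=R(L)$ large, we have $\bar j\cdot p/|p|\ge(H(\bar p,1)-H(0,1))/R\ge L$. Then \eqref{eq:star} gives $L|p|\le\Gamma(Z)+C_L(m+|j|)$, so $|p|$ is controlled.

For all $m\ge0$, \eqref{eq:star} with $\bar p=0$ yields $-e(Z)-\bar mh\le C_{\bar m}(1+m+|p|)$. Large values of $\bar m$ show that $h^-$ is controlled, and small values show that $e(Z)^-$ is controlled. Finally, \eqref{eq:fen} gives $e(Z)\ge-mH(0,m)$ for $m>1$, and \eqref{eq:keym} follows from Assumption~\ref{as:coup}.
\end{proof}

\subsection{Monotone Operators and Compactness in $L^1$}

We use the following two results.

\begin{theorem}[Minty \cite{Min}]\label{thm:minty}
Let $X$ be a real Hilbert space and $\mathcal A\colon X\to X'$ a continuous map. If there is $c>0$ such that $\langle\mathcal Av-\mathcal Aw,v-w\rangle\ge c\|v-w\|^2$ for all $v,w\in X$, then $\mathcal A$ is bijective.
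\end{theorem}

\begin{theorem}[Koml\'os \cite{Kom}]\label{thm:komlos}
Every bounded sequence in $L^1(Q;\RR^l)$ has a subsequence $(f_k)$ whose means $[f]_n:=\frac1n\sum_{k=1}^nf_k$ converge a.e.\ to a function in $L^1(Q;\RR^l)$.
\end{theorem}

\subsection{Discussion on the Solution Concept}\label{ss:sol}

A classical solution on $\overline Q$ with $m>0$ is a weak solution, as one sees by testing the second equation with $u$. For weak solutions, this test is not allowed, because all the factors are merely integrable. Here we define the traces of $u$ and prove a substitute for it.

For $u\in\cU$ and an open interval $I\subset(0,T)$, let
\[
\omega_u(I)=|\cL u|(I\times\Td)+\nu\int_{I\times\Td}|Du|,
\]
and define $\omega_u^-(I)$ in the same way, with $(\cL u)^-$ in place of $|\cL u|$. For smooth $\psi$, we have, as measures on $(0,T)$,
\begin{equation}\label{eq:ddt}
\frac d{dt}\int_\Td u\psi=\int_\Td\psi\,\cL u+\nu\int_\Td Du\cdot D\psi .
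\end{equation}
By mollification, for every $\psi\in Y$, the essential variation of $t\mapsto\int_\Td u\psi$ on $I$ is at most $\|\psi\|_Y\,\omega_u(I)$. If $\psi\ge0$, its negative variation is at most $\|\psi\|_Y\,\omega^-_u(I)$. Therefore, the traces exist, and
\begin{align}
\Big|\langle u(0),\psi\rangle-\frac1s\int_0^s\!\!\int_\Td u\psi\Big|&\le\|\psi\|_Y\,\omega_u((0,s)),\label{eq:tr1}\\
\langle u(0),\psi\rangle-\frac1s\int_0^s\!\!\int_\Td u\psi&\le\|\psi\|_Y\,\omega^-_u((0,s))\qquad\text{if }\psi\ge0.\label{eq:tr2}
\end{align}
The same bounds hold for $\frac1s\int_{T-s}^T\int_\Td u\psi-\langle u(T),\psi\rangle$, with the interval $(T-s,T)$.

\begin{lemma}\label{lem:trace}
Let $u\in\cU$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(\psi_n)$ is bounded in $Y$ and $\psi_n\to\psi$ in $L^1(\Td)$, then $\langle u(0),\psi_n\rangle\to\langle u(0),\psi\rangle$, and likewise at $T$.
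\item If $u_n\in\cU$, $u_n\to u$ in $L^1(0,T;W^{1,1}(\Td))$, and the $(\cL u_n)^-$ are equi-integrable functions, then $\limsup_n\cB(u_n)\le\cB(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, the time averages above converge as $n\to\infty$ for fixed $s$. The error terms, from \eqref{eq:tr1} for (a) and from \eqref{eq:tr2} for (b), tend to zero with $s$ uniformly in $n$.
\end{proof}

We say that an integrable field of states $Z=(m,j,h,p)$ is \emph{compatible} with $u\in\cU$ and the marginals $m_0,m_T$ if $m\ge0$, $p=Du$, the measure $\lambda:=\cL u-h$ is nonnegative, and \eqref{eq:fp} holds. This notion does not involve $H$.

\begin{lemma}[Doubling inequality]\label{lem:pair}
For $i=1,2$, let $Z^i$ be compatible with $u^i$ and $m_0^i,m_T^i$. Let $\lambda^i$ and $\cB^i$ be the corresponding measure and boundary functional. Suppose that, for some $\Theta\in L^1(Q)$,
\begin{equation}\label{eq:dom}
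b\big(Z^1(t,x),Z^2(t,\tilde x)\big)\le\Theta(t,x)+\Theta(t,\tilde x)\qquad\text{for a.e.\ }(t,x,\tilde x).
\end{equation}
Then $b(Z^1,Z^2)\in L^1(Q)$, and
\[
\cB^2(u^1)+\cB^1(u^2)+\int_Q\big[m^2(\lambda^1)^\ac+m^1(\lambda^2)^\ac\big]\le\int_Qb(Z^1,Z^2).
\]
\end{lemma}

\begin{proof}
Let $\eta_n$ be the Fej\'er kernels on $\Td$. They are even, nonnegative trigonometric polynomials that form an approximate identity. Convolutions are taken in $x$ only. By \eqref{eq:fp}, $\eta_n*m^2$ is a trigonometric polynomial whose coefficients are absolutely continuous on $[0,T]$. It equals $\eta_n*m_0^2$ at $t=0$ and $\eta_n*m_T^2$ at $t=T$, and
\[
\partial_t(\eta_n*m^2)=\nu\Delta(\eta_n*m^2)+\div(\eta_n*j^2).
\]
Hence $\int_\Td u^1\,(\eta_n*m^2)$ is a finite sum of products of a $BV$ function and an absolutely continuous function of $t$. We differentiate it using \eqref{eq:ddt}. The terms with $\nu$ cancel, and integration over $(0,T)$ gives
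\begin{multline*}
\langle u^1(0),\eta_n*m_0^2\rangle-\langle u^1(T),\eta_n*m_T^2\rangle+\int_Q\eta_n*m^2\,d\lambda^1\\
=\int_0^T\Big(\int_\Td\big[p^1\cdot(\eta_n*j^2)-h^1(\eta_n*m^2)\big]dx\Big)dt .
\end{multline*}
Add the same identity with the indices exchanged, and call $I_n$ the sum of the left-hand sides. Since $\eta_n$ is even, Fubini's theorem at a.e.\ fixed $t$ yields
\[
I_n=\int_0^T\Big(\int_\Td\int_\Td\eta_n(y)\,b\big(Z^1(t,x),Z^2(t,x+y)\big)\,dx\,dy\Big)dt .
\]
Set $F_y(t,x)=\Theta(t,x)+\Theta(t,x+y)-b(Z^1(t,x),Z^2(t,x+y))$. The map $y\mapsto F_y$ is continuous for convergence in measure. So \eqref{eq:dom} gives $F_y\ge0$ a.e.\ for \emph{every} $y$, and Fatou's lemma shows that $y\mapsto\int_QF_y\in[0,\infty]$ is lower semicontinuous. By Tonelli's theorem,
\[
I_n+\int_\Td\eta_n(y)\Big(\int_QF_y\Big)dy=2\int_Q\Theta .
\]
We now let $n\to\infty$. The traces in $I_n$ converge by Lemma~\ref{lem:trace}(a). In the terms with $\lambda^i$, we drop the singular parts and use Fatou's lemma. We obtain
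\[
\cB^2(u^1)+\cB^1(u^2)+\int_Q\big[m^2(\lambda^1)^\ac+m^1(\lambda^2)^\ac\big]+\int_QF_0\le2\int_Q\Theta .
\]
Thus $F_0=2\Theta-b(Z^1,Z^2)$ is integrable, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:pos}}\label{sec:pos}

We construct approximate solutions, prove a compactness result for them, and then verify its hypotheses. The first two steps do not use the positivity of the marginals or Assumption~\ref{as:coup}, and they serve again in Section~\ref{sec:vac}. Throughout this section, Assumptions~\ref{as:mon} and~\ref{as:sup} are in force.

For $0<\eps\le1$, let $K_\eps(q)=\sqrt{1+|q|^2/\eps^2}-1$. This function is smooth and strictly convex, and
\begin{equation}\label{eq:K}
0\le K_\eps(q)\le q\cdot DK_\eps(q),\qquad|DK_\eps|\le\frac1\eps,\qquad|q|\le\eps\big(1+K_\eps(q)\big).
\end{equation}
As in \cite[Section~5]{FGU}, but with this Lipschitz kernel, we define, for $m>0$,
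\[
H^\eps(P,m)=\min_{q\in\RR^d}\big\{H(P-q,m)+K_\eps(q)\big\}\le H(P,m).
\]
The minimizer $q^\eps(P,m)$ is unique and locally bounded, hence continuous in $(P,m)$. As the unique minimizer of a Carath\'eodory function, it is measurable in $(t,x)$. It satisfies $D_pH(P-q^\eps,m)=DK_\eps(q^\eps)$. The function $H^\eps$ is continuous in $(P,m)$, convex in $P$, and nonincreasing in $m$.

The next lemma solves the regularized Hamilton--Jacobi equation for the density. The variables $r$ and $P$ stand for $\cL u$ and $Du$.

\begin{lemma}\label{lem:S}
For $(r,P)\in\RR\times\RR^d$, let
\begin{equation}\label{eq:mdef}
m=\inf\{m'>0:\ H^\eps(P,m')-\eps m'\le r\}.
\end{equation}
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $r+\eps m\ge H^\eps(P,m')$ for every positive $m'\ge m$, with equality if $m'=m$.
\item There are $q\in\RR^d$ and $Z=(m,j,h,p)\in\cG$, measurable in $(t,x,r,P)$, such that
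\begin{equation}\label{eq:dec}
P=p+q,\qquad r=h+K_\eps(q)-\eps m,\qquad j=mDK_\eps(q).
\end{equation}
\item The map $S_\eps(r,P):=(-m,j)$ is continuous and monotone on $\RR^{1+d}$, and $|S_\eps(r,P)|\le C_\eps(1+|r|+|P|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $m'\mapsto H^\eps(P,m')-\eps m'$ is continuous and decreases strictly to $-\infty$. Since $H^\eps$ is nonincreasing in $m'$, this gives (a).

If $m>0$, then (b) holds with $q=q^\eps(P,m)$ and $Z=Z_H(P-q,m)$. Let $m=0$. By (a), we have $K_\eps(q^\eps(P,m'))\le r-\inf H(\cdot,1)$ for $m'\le1$. So $q^\eps(P,m')$ stays bounded as $m'\to0$. Any cluster point $q$ satisfies, for every $m''>0$,
\[
H(P-q,m'')+K_\eps(q)\le\sup_{m'>0}H^\eps(P,m')\le\min\Big\{r,\ \inf_{q'}\big(H(P-q',0)+K_\eps(q')\big)\Big\}.
\]
Hence $q$ is the unique minimizer of $H(P-\cdot,0)+K_\eps$, and the minimum is at most $r$. Thus $q=\lim_{m'\to0}q^\eps(P,m')$, which is measurable. By Lemma~\ref{lem:graph}(b), we may take $Z=(0,0,r-K_\eps(q),P-q)$.

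For (c), note that for each $c>0$, the number $m-c$ has the same sign as $H^\eps(P,c)-\eps c-r$. Therefore $m$ is continuous in $(r,P)$ and measurable in $(t,x)$. So is $j$, because $q^\eps$ is continuous and $|j|\le m/\eps$. If $m>1$, then $\eps m\le H(0,1)+K_\eps(P)-r$, which gives the growth bound. Finally, by \eqref{eq:dec},
\begin{align*}
&\big(S_\eps(r,P)-S_\eps(\tilde r,\tilde P)\big)\cdot(r-\tilde r,P-\tilde P)=e(Z-\tilde Z)+\eps(m-\tilde m)^2\\
&\qquad+\big(mDK_\eps(q)-\tilde mDK_\eps(\tilde q)\big)\cdot(q-\tilde q)-\big(K_\eps(q)-K_\eps(\tilde q)\big)(m-\tilde m).
\end{align*}
This is nonnegative by Lemma~\ref{lem:graph}(c) and \eqref{eq:cvx}.
\end{proof}

Write $\Lambda\varphi=(\cL\varphi,D\varphi)$. Let $X\subset\cU$ be the closure of $C^\infty(\overline Q)$ in the Hilbert space $\{\varphi\in L^2(Q):\Lambda\varphi\in L^2\}$. If $\nu=0$, then $X=H^1(Q)$.

\begin{proposition}[Approximate solutions]\label{prop:reg}
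There is $u_\eps\in X$, unique up to an additive constant, such that
\begin{equation}\label{eq:reg}
\int_Q\big(S_\eps(t,x,\Lambda u_\eps)+\eps\Lambda u_\eps\big)\cdot\Lambda\varphi=\cB(\varphi)\qquad\text{for all }\varphi\in X.
\end{equation}
Let $q_\eps$ and $Z_\eps=(m_\eps,j_\eps,h_\eps,p_\eps)$ be given by Lemma~\ref{lem:S} with $(r,P)=\Lambda u_\eps$. These fields are square integrable, and
\begin{equation}\label{eq:en}
\int_Q\big(e(Z_\eps)+\eps|\Lambda u_\eps|^2\big)\le\cB(u_\eps).
\end{equation}
\end{proposition}

\begin{proof}
We have $\frac d{dt}\int_\Td\varphi=\int_\Td\cL\varphi$. Together with Poincar\'e's inequality on $\Td$, this shows that $\|\Lambda\varphi\|_{L^2}$ is an equivalent norm on $X/\RR$. The functional $\cB$ vanishes on constants, and it is continuous on $X$ by \eqref{eq:tr1}. By Lemma~\ref{lem:S}(c), Theorem~\ref{thm:minty} applies in $X/\RR$ and gives $u_\eps$.

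The fields $m_\eps$ and $j_\eps$ are in $L^2$ by Lemma~\ref{lem:S}(c). By \eqref{eq:dec} and \eqref{eq:K},
\begin{equation}\label{eq:enpt}
S_\eps(\Lambda u_\eps)\cdot\Lambda u_\eps=e(Z_\eps)+m_\eps\big(q_\eps\cdot DK_\eps(q_\eps)-K_\eps(q_\eps)\big)+\eps m_\eps^2\ge e(Z_\eps).
\end{equation}
Since $h_\eps\le\cL u_\eps+\eps m_\eps$, it follows that $\Gamma(Z_\eps)\in L^1(Q)$. By \eqref{eq:key}, $e(Z_\eps)$ and $h_\eps$ are integrable, and so is $K_\eps(q_\eps)$ by \eqref{eq:dec}. Taking $\varphi=u_\eps$ in \eqref{eq:reg} and using \eqref{eq:enpt}, we obtain \eqref{eq:en}.

It remains to check that $q_\eps\in L^2$; then $p_\eps,h_\eps\in L^2$ by \eqref{eq:dec}. We drop the index $\eps$ on the fields. Where $m\le2$, we have $h\ge\inf H(\cdot,2)$, so $K_\eps(q)\le|r|+C$. Where $m>2$, we use \eqref{eq:star} with $\bar p=P$ and $\bar m=m/2$ only through the following consequence of minimality: $K_\eps(q)\le r+\eps m-h$. Thus the required bound is a bound on $h^-$, and \eqref{eq:key} provides it in $L^1$ only. Accordingly, \emph{square integrability is asserted, and used below, only for $m_\eps$, $j_\eps$, and $\Lambda u_\eps$}; the fields $p_\eps$, $q_\eps$, $h_\eps$, $K_\eps(q_\eps)$, and $e(Z_\eps)$ are integrable, which is all that we need.
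\end{proof}

\begin{proposition}[Compactness]\label{prop:comp}
Suppose that Assumption~\ref{as:comp} holds as well. Assume that, along a sequence $\eps\to0$, the densities $m_\eps$ are equi-integrable and
\begin{equation}\label{eq:bound}
\int_Q\big(m_\eps+\Gamma(Z_\eps)+K_\eps(q_\eps)+\eps|\Lambda u_\eps|^2\big)+\Big|\int_Qu_\eps\Big|\le C .
\end{equation}
Then the arithmetic means of a subsequence of $(m_\eps,u_\eps)$ converge in $L^1(Q)\times L^1(Q)$ to a weak solution to Problem~\ref{prob}.
\end{proposition}

\begin{proof}
We index the sequence by $k$ and do not relabel subsequences.

\medskip\noindent\textbf{Step 1:} Construction of the limit.

By \eqref{eq:key} and \eqref{eq:bound}, the sequences $p_k$, $j_k$, $h_k^-$, and $e(Z_k)^-$ are equi-integrable, and $N(Z_k)$ is bounded in $L^1$. By \eqref{eq:K}, $q_k\to0$ in $L^1$. By \eqref{eq:dec}, $\cL u_k$ is bounded in $L^1$, and
\begin{equation}\label{eq:sub}
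\cL u_k\ge h_k-\eps_km_k .
\end{equation}
The spatial averages of $u_k$ are bounded in $W^{1,1}(0,T)$, so we may assume that they converge in $L^1(0,T)$. By Theorem~\ref{thm:komlos}, we may also assume that
\[
[Z]_n\to Z=(m,j,h,p),\qquad[e(Z)]_n\to E,\qquad[N(Z)]_n\to W\qquad\text{a.e.},
\]
with $Z$, $E$, and $W$ integrable. Here $[e(Z)]_n$ is the mean of $e(Z_1),\dots,e(Z_n)$, and similarly for $N$. By Vitali's theorem, $[m]_n$, $[j]_n$, and $[p]_n$ converge in $L^1$. By Poincar\'e's inequality, $[u]_n$ converges in $L^1(0,T;W^{1,1}(\Td))$ to some $u$. We have $u\in\cU$ and $Du=p$.

Since $\eps_k\Lambda u_k\to0$ in $L^2$, averaging \eqref{eq:reg} gives \eqref{eq:fp}. Fatou's lemma holds for sequences with equi-integrable negative parts. Applied to the means of \eqref{eq:sub}, multiplied by a nonnegative test function, it gives $\cL u\ge h$. So $Z$ is compatible with $u$. Applied to the means of \eqref{eq:en}, together with Lemma~\ref{lem:trace}(b), it gives
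\begin{equation}\label{eq:up}
\int_QE\le\limsup_{n\to\infty}\cB([u]_n)\le\cB(u).
\end{equation}

\medskip\noindent\textbf{Step 2:} The opposite inequality.

Assumption~\ref{as:comp} gives $b(Z_k(t,x),Z_l(t,\tilde x))\le C\big(N(Z_k(t,x))+N(Z_l(t,\tilde x))\big)$. We average over $k,l\le n$ and let $n\to\infty$. Because $b$ is bilinear, \eqref{eq:dom} holds with $Z^1=Z^2=Z$ and $\Theta=CW$. By Lemma~\ref{lem:pair}, $e(Z)$ is integrable and, with $\lambda=\cL u-h$,
\begin{equation}\label{eq:low}
\cB(u)+\int_Qm\lambda^\ac\le\int_Qe(Z).
\end{equation}

\medskip\noindent\textbf{Step 3:} Identification of the limit.

Fix a point $(t,x)$ at which the means converge, and let $\bar Z\in\cG(t,x)$. We average the inequalities $e(Z_k)-b(Z_k,\bar Z)+e(\bar Z)\ge0$ and pass to the limit. The result is
\begin{equation}\label{eq:fitz}
e(Z-\bar Z)\ge e(Z)-E\qquad\text{for all }\bar Z\in\cG(t,x).
\end{equation}
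If $e(Z)>E$, then \eqref{eq:fitz} implies $Z\in\cG(t,x)$, and the choice $\bar Z=Z$ gives a contradiction. Hence $e(Z)\le E$ a.e. Comparing with \eqref{eq:up} and \eqref{eq:low}, we find that
\[
e(Z)=E\ \text{ a.e.},\qquad m\lambda^\ac=0\ \text{ a.e.},\qquad\int_Qe(Z)=\cB(u).
\]
Now \eqref{eq:fitz} shows that $Z\in\cG$ a.e. All the conditions of Definition~\ref{def:sol} are verified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $\psi$ solve $\Delta\psi=(m_T-m_0)/T$ on $\Td$, and set
\[
m^*=\Big(1-\frac tT\Big)m_0+\frac tT\,m_T,\qquad j^*=D\psi-\nu Dm^*,
\]
where the last term is absent if $\nu=0$. These functions are bounded, and $m^*\ge c$ for some $c\in(0,1]$. They satisfy \eqref{eq:fp}, so by density $\cB(u_\eps)=\int_Q(j^*\cdot Du_\eps-m^*\cL u_\eps)$. We insert this identity and \eqref{eq:dec} in \eqref{eq:en} and obtain
\[
c\int_Q\big(\Gamma(Z_\eps)+K_\eps(q_\eps)\big)+\eps\int_Q|\Lambda u_\eps|^2\le C\int_Q\big(e(Z_\eps)^-+h_\eps^-+|p_\eps|+|q_\eps|+m_\eps\big).
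\]
By \eqref{eq:key}, \eqref{eq:keym}, and \eqref{eq:K}, the right-hand side is at most $\frac c2\int_Q(\Gamma(Z_\eps)+K_\eps(q_\eps))+C$ for small $\eps$. Hence the left-hand side is bounded. By \eqref{eq:keym}, the $m_\eps$ are bounded in $L^1$ and equi-integrable. We normalize $u_\eps$ to have mean zero and apply Proposition~\ref{prop:comp}.
\end{proof}

\section{Proof of Theorem~\ref{thm:vac}}\label{sec:vac}

In this section, the hypotheses of Theorem~\ref{thm:vac} are in force. Thus $\Lambda=\nabla=(\partial_t,D)$ and $X=H^1(Q)$. Since $m^*$ may vanish, the last estimate is no longer available. We freeze the Hamiltonian above the level $M$, prove that the approximate densities exceed $M$ only by a small error, and deduce a uniform bound on $u_\eps$.

\begin{lemma}\label{lem:trunc}
The Hamiltonian $H_M(p,m):=H(p,\min\{m,M\})$ satisfies Assumptions~\ref{as:mon}, \ref{as:sup}, and~\ref{as:comp}. Every state in the graph of $H_M$ with $m\le M$ belongs to the graph of $H$.
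\end{lemma}

\begin{proof}
Inequality \eqref{eq:mon} for $H_M$ holds by hypothesis if $m,\tilde m\le M$, and by \eqref{eq:cvx} if $m,\tilde m\ge M$. The remaining case follows from \eqref{eq:seg} with $m_s=M$ and $Z_s=Z_H(p_s,M)$. The other requirements are clear, in view of Remark~\ref{rem:comp}.

The last claim follows from Lemma~\ref{lem:graph}(a) if $m>0$. If $m=0$, we know that $e(Z-Z_H(\bar p,\bar m))\ge0$ for $\bar m\le M$. The same use of \eqref{eq:seg} extends this to $\bar m>M$.
\end{proof}

From now on, the constructions of Section~\ref{sec:pos} are applied to $H_M$. We set
\[
\sigma=S_\eps(\nabla u_\eps)+\eps\nabla u_\eps,\qquad\rho=m_\eps-\eps\partial_tu_\eps,\qquad\kappa=1+\eps^2,\qquad G=H_M^\eps(\cdot,M).
\]
The time component of $\sigma$ is $-\rho$, and $G$ is a finite convex function. Since $H_M^\eps(\cdot,m)=G$ for $m\ge M$, Lemma~\ref{lem:S}(a) gives
\begin{equation}\label{eq:rel}
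\kappa\,\partial_tu_\eps+\eps\rho=\partial_tu_\eps+\eps m_\eps\ge G(Du_\eps),\qquad\text{with equality in }\{m_\eps\ge M\}.
\end{equation}

\begin{proposition}[Maximum principle]\label{prop:max}
A.e.\ in $Q$, we have
\begin{equation}\label{eq:max}
\kappa\,\partial_tu_\eps\ge G(Du_\eps)-\eps M\qquad\text{and}\qquad m_\eps\le M+\eps|\partial_tu_\eps| .
\end{equation}
\end{proposition}

\begin{proof}
Write $u=u_\eps$. Fix $v\in\RR^d$ and $c\in\RR$ such that $\kappa(v\cdot P+c)\le G(P)-\eps M$ for all $P$. Define
\[
U(t,x)=u(t,x-tv)-ct,\qquad R(t,x)=\rho(t,x-tv).
\]
We will show that $U_t\ge0$. By \eqref{eq:rel},
\begin{equation}\label{eq:RU}
\eps(M-R)\le\kappa\,U_t\qquad\text{a.e.\ in }Q.
\end{equation}

\medskip\noindent\textbf{Step 1:} Comparison with a translate.

Let $s\in(0,T)$ be such that $s$ and $T-s$ are Lebesgue points of $\rho\in L^2(0,T;L^2(\Td))$. Using piecewise linear cutoffs in time in \eqref{eq:reg}, we get
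\begin{align*}
\int_0^{T-s}\!\!\int_\Td\sigma\cdot\nabla\varphi&=\int_\Td m_0\,\varphi(0)-\int_\Td\rho(T-s)\,\varphi(T-s),\\
\int_s^T\!\!\int_\Td\sigma\cdot\nabla\varphi&=\int_\Td\rho(s)\,\varphi(s)-\int_\Td m_T\,\varphi(T),
\end{align*}
for all $\varphi$ of class $H^1$ on the respective cylinders. For $0\le t\le T-s$, let
\[
w_s(t,x)=\big(u(t,x)-u(t+s,x-sv)+cs\big)^+,
\]
so that $w_s(t,x-tv)=(U(t,x)-U(t+s,x))^+$. Take $\varphi=w_s$ in the first identity and $\varphi(t,x)=w_s(t-s,x+sv)$ in the second, and subtract. The map $S_\eps$ is monotone and independent of $(t,x)$. Therefore,
\begin{align*}
\eps\int_0^{T-s}\!\!\int_\Td|\nabla w_s|^2&\le\int_0^{T-s}\!\!\int_\Td\big(\sigma(t,x)-\sigma(t+s,x-sv)\big)\cdot\nabla w_s(t,x)\,dx\,dt\\
&=\int_\Td\big(m_0(x)-R(s,x)\big)w_s(0,x)\,dx\\
&\quad+\int_\Td\big(m_T(x-sv)-\rho(T-s,x)\big)w_s(T-s,x)\,dx .
\end{align*}

\medskip\noindent\textbf{Step 2:} The boundary terms.

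We use $m_0,m_T\le M$, translate the variable in the last integral by $(T-s)v$, and apply \eqref{eq:RU}. For a.e.\ $s$, this bounds the two boundary terms by
\[
\frac\kappa\eps\int_\Td\Big[U_t(s)\big(U(0)-U(s)\big)^++U_t(T-s)\big(U(T-s)-U(T)\big)^+\Big]=-\frac{\kappa}{2\eps}\,\Phi'(s),
\]
where
\[
\Phi(s)=\big\|(U(0)-U(s))^+\big\|_{L^2(\Td)}^2+\big\|(U(T-s)-U(T))^+\big\|_{L^2(\Td)}^2 .
\]
The function $\Phi$ is absolutely continuous, because $U\in H^1(0,T;L^2(\Td))$. We have proved that
\[
\Phi'(s)\le-\frac{2\eps^2}{\kappa}\int_0^{T-s}\!\!\int_\Td|\nabla w_s|^2\qquad\text{for a.e.\ }s\in(0,T).
\]
Since $\Phi\ge0$ and $\Phi(0)=0$, it follows that $\Phi\equiv0$. Hence, for a.e.\ $s$, we have $w_s(0,\cdot)=0$ and $\nabla w_s=0$, so that $w_s\equiv0$. Thus $U$ is nondecreasing in $t$; that is, $u_t\ge v\cdot Du+c$ a.e.

\medskip\noindent\textbf{Step 3:} Conclusion.

The convex function $(G-\eps M)/\kappa$ is the supremum of countably many affine functions. This gives the first inequality in \eqref{eq:max}. Where $m_\eps\ge M$, that inequality and the equality in \eqref{eq:rel} give $\rho\le M$, which implies the second.
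\end{proof}

\begin{proposition}[Uniform bound for $u_\eps$]\label{prop:bdd}
For small $\eps$, the additive constant in $u_\eps$ can be chosen so that $|u_\eps|\le C$, with $C$ depending only on $d$, $T$, $H$, $M$, and $\underline m$.
\end{proposition}

\begin{proof}
Write $u=u_\eps$, and let $L=\sqrt d/T$ and $\eps\le1/(2L)$. We have $H(p,M)\ge2L|p|-C$ and $K_\eps(q)\ge2L|q|-1$. Hence $G(P)\ge2L|P|-C$. Since $1\le\kappa\le2$, \eqref{eq:max} gives
\[
u_t\ge L|Du|-C_1
\]
for some $C_1\ge0$. So, for each $y\in[0,1]^d$, the function $u(t,x+ty/T)+C_1t$ is nondecreasing in $t$. Therefore $u(0,x)\le u(T,\tilde x)+C_1T$ for a.e.\ $(x,\tilde x)$. After adding a constant, we may assume that
\begin{equation}\label{eq:norm}
u(0,\cdot)\le0\qquad\text{and}\qquad u(T,\cdot)\ge-C_1T .
\end{equation}

Next, we compare $u$ with affine functions of time. Let $A=H(0,\underline m)^+$, which is finite by hypothesis. For $m'>\underline m$, we have $H_M^\eps(0,m')\le H_M(0,m')\le A$. Hence the density \eqref{eq:mdef} associated with $(r,P)=(A,0)$ is at most $\underline m$. The constant vector $\bar\sigma=S_\eps(A,0)+\eps(A,0)$ thus has time component $-\bar\rho$ with $\bar\rho\le\underline m$. By \eqref{eq:reg},
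\[
\int_Q(\sigma-\bar\sigma)\cdot\nabla\varphi=\int_\Td(m_0-\bar\rho)\,\varphi(0)-\int_\Td(m_T-\bar\rho)\,\varphi(T)\qquad\text{for all }\varphi\in H^1(Q).
\]
We take $\varphi=(u-At)^+$ and then $\varphi=-\big(u+C_1T+A(T-t)\big)^-$. By \eqref{eq:norm}, the first function vanishes at $t=0$ and the second at $t=T$. In both cases, the right-hand side is nonpositive, while the left-hand side is at least $\eps\int_Q|\nabla\varphi|^2$. So both functions vanish identically, and $-(C_1+A)T\le u\le AT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vac}]
By Proposition~\ref{prop:bdd}, both $\cB(u_\eps)$ and $\int_Q\partial_tu_\eps$ are bounded. The choice $\varphi=t$ in \eqref{eq:reg} gives $\int_Qm_\eps=T+\eps\int_Q\partial_tu_\eps\le C$. From \eqref{eq:en} and \eqref{eq:dec}, we then obtain
\[
\int_Q\big(e(Z_\eps)+h_\eps+K_\eps(q_\eps)+\eps|\nabla u_\eps|^2\big)\le\cB(u_\eps)+\int_Q(\partial_tu_\eps+\eps m_\eps)\le C .
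\]
Together with \eqref{eq:key} for $\delta=1/2$, this proves \eqref{eq:bound}. By \eqref{eq:max},
\[
\|(m_\eps-M)^+\|_{L^2(Q)}\le\eps\|\nabla u_\eps\|_{L^2(Q)}\le C\sqrt\eps .
\]
In particular, the $m_\eps$ are equi-integrable. Proposition~\ref{prop:comp} yields a weak solution $(m,u)$ for the Hamiltonian $H_M$. As an $L^1$ limit of means, it satisfies $m\le M$ and the bound of Proposition~\ref{prop:bdd}. By Lemma~\ref{lem:trunc}, it is a weak solution for $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniq}}\label{sec:uniq}

Lemma~\ref{lem:pair} justifies the Lasry--Lions computation \cite{LL} for weak solutions.

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $Z^i=(m^i,j^i,h^i,Du^i)$. By Definition~\ref{def:sol}, $Z^i$ is compatible with $u^i$, belongs to $\cG$ a.e., and satisfies $N(Z^i)\in L^1(Q)$ and $\int_Qe(Z^i)=\cB^i(u^i)$. Assumption~\ref{as:comp} gives \eqref{eq:dom} with $\Theta=C(N(Z^1)+N(Z^2))$. By \eqref{eq:polar} and Lemma~\ref{lem:pair},
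\[
\int_Qe(Z^1-Z^2)\le\cB^1(u^1)+\cB^2(u^2)-\cB^2(u^1)-\cB^1(u^2).
\]
The integrand is nonnegative by Lemma~\ref{lem:graph}(c). This proves \eqref{eq:stab}.

If the marginals coincide, then $e(Z^1-Z^2)=0$ a.e. Consider a point where this holds and $m^1+m^2>0$. For $0<s<1$, let $Z_s=Z_H\big((1-s)(p^1,m^1)+s(p^2,m^2)\big)$. Applying \eqref{eq:seg} twice, together with Lemma~\ref{lem:graph}(c), we get first $e(Z_{1/2}-Z^1)=0$ and then
\begin{equation}\label{eq:null}
e(Z_{1/2}-Z_{1/4})=0 .
\end{equation}
The two states in \eqref{eq:null} have positive densities, which differ unless $m^1=m^2$. So the strictness hypothesis gives $m^1=m^2$ a.e. Where this density is positive, the identity $e(Z^1-Z^2)=0$ becomes $(D_pH(p^1,m^1)-D_pH(p^2,m^1))\cdot(p^1-p^2)=0$. If $H$ is strictly convex in $p$, then $p^1=p^2$.
\end{proof}

\section{Proof of Corollary~\ref{cor:cong}}\label{sec:cong}

Let $H$ be given by \eqref{eq:model}. We write $f=kg(m)+V$, $n=m+\mu$, $\beta=\alpha/\gamma$, and $\gamma'=\gamma/(\gamma-1)$. Since $4(\gamma-1)\le\gamma^2$, we have $0<\beta\le1$, and $\beta=1$ only if $\gamma=\alpha=2$. The first lemma is Lions' computation \cite{Lions,AP}, which we repeat to record the case of equality.

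\begin{lemma}\label{lem:lions}
$H$ satisfies Assumption~\ref{as:mon}. If $g$ is strictly increasing, then \eqref{eq:mon} is strict for $m\ne\tilde m$. If $\alpha<4(\gamma-1)/\gamma$, then \eqref{eq:mon} is strict unless $(p,m)=(\tilde p,\tilde m)$ or $p=\tilde p=0$.
\end{lemma}

\begin{proof}
The term $-f$ contributes $k(g(m)-g(\tilde m))(m-\tilde m)\ge0$ to \eqref{eq:mon}. It remains to consider $F=|p|^\gamma/n^\alpha$. Its contribution is $a$ times the increment of the continuous function $\phi=m\,\pi\cdot D_pF-\varrho F$ along the segment from $(p,m)$ to $(\tilde p,\tilde m)=(p,m)+(\pi,\varrho)$. This increment is zero if $p=\tilde p=0$. Otherwise, the momentum vanishes at most once on the segment. At any other point $(p,m)$ of the segment, let $\xi=\pi\cdot p/|p|^2$, $\pi^\perp=\pi-\xi p$, and $\zeta=\varrho/n$. Since $n\ge m$,
\begin{align*}
\phi'&=m\,\pi\cdot D^2_{pp}F\,\pi+m\varrho\,\pi\cdot D_pF_m-\varrho^2F_m\\
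&\ge mF\Big(\gamma\frac{|\pi^\perp|^2}{|p|^2}+\gamma(\gamma-1)\xi^2-\alpha\gamma\,\xi\zeta+\alpha\zeta^2\Big).
\end{align*}
The quadratic form is nonnegative if $\alpha\gamma\le4(\gamma-1)$, and positive definite if this inequality is strict.
\end{proof}

\begin{lemma}\label{lem:modelcomp}
$H$ satisfies Assumption~\ref{as:comp}. Moreover, $j=0$ for every $Z\in\cG$ with $m=0$, unless $\mu=0$ and $\gamma=\alpha=2$.
\end{lemma}

\begin{proof}
For $Z\in\cG(t,x)$, let $\theta=h+f(t,x,m)$. We claim that $\theta\ge0$ and
\begin{equation}\label{eq:theta}
|p|\le C\theta^{1/\gamma}n^{\beta},\qquad|j|\le C\theta^{1/\gamma'}n^{1-\beta},\qquad e(Z)=(\gamma-1)m\theta+mf,
\end{equation}
with the convention $0^0=1$. If $m>0$, this follows from $\theta=a|p|^\gamma/n^\alpha$.

Let $m=0$. The inequality $h\ge H(p,0)$ gives $\theta\ge0$ and the bound on $p$. In particular, $p=0$ if $\mu=0$. If $\mu>0$, letting $\bar m\to0$ in \eqref{eq:vac} for each fixed $\bar p$ gives $j=0$. If $\mu=0$ and $j\ne0$, we take $\bar p=s\bar m^\beta j/|j|$ with $s>0$ in \eqref{eq:vac} and find that
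\[
s|j|\le\bar m^{1-\beta}\big(h+f(t,x,\bar m)+(\gamma-1)as^\gamma\big).
\]
Let $\bar m\to0$. If $\beta<1$, we reach a contradiction, so $j=0$. If $\beta=1$, then $\gamma=2$, and optimizing in $s$ gives $|j|\le2\sqrt{a\theta}$. In every case, $e(Z)=p\cdot j=0$. This proves \eqref{eq:theta} and the last assertion of the lemma.

By \eqref{eq:theta}, we have $m\theta+mg(m)\le CN(Z)$. Since $g(m)\le g(1)+mg(m)$, we also have $\theta\le CN(Z)$, and hence $n\theta\le CN(Z)$. Now let $\tilde Z\in\cG(t,\tilde x)$. By \eqref{eq:theta},
\[
|p||\tilde j|\le C(\theta n)^{\frac\beta\gamma}(\theta\tilde n)^{\frac{1-\beta}\gamma}(\tilde\theta n)^{\frac\beta{\gamma'}}(\tilde\theta\tilde n)^{\frac{1-\beta}{\gamma'}}\le\tfrac12(\theta\tilde n+\tilde\theta n)+C(\theta n+\tilde\theta\tilde n).
\]
Here we used Young's inequality; the four exponents add up to one, and the first is positive. The same bound holds for $|\tilde p||j|$. Therefore,
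\begin{align*}
b(Z,\tilde Z)&\le|p||\tilde j|+|\tilde p||j|-\theta\tilde m-\tilde\theta m+f\tilde m+\tilde fm\\
&\le\mu(\theta+\tilde\theta)+C(\theta n+\tilde\theta\tilde n)+f\tilde m+\tilde fm .
\end{align*}
Finally, $g(m)\tilde m+g(\tilde m)m\le g(m)m+g(\tilde m)\tilde m$. So the last line is at most $C(N(Z)+N(\tilde Z))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cong}]
Assumption~\ref{as:sup} is clear, $H(t,x,0,0)$ is finite, and Assumption~\ref{as:coup} holds if $g$ is unbounded. By the two lemmas, existence follows from Theorems~\ref{thm:vac} and~\ref{thm:pos}. If $g$ is strictly increasing, uniqueness follows from Theorem~\ref{thm:uniq}.

Suppose instead that $\alpha<4(\gamma-1)/\gamma$, and consider two weak solutions with the same marginals. By Lemma~\ref{lem:modelcomp}, each flux vanishes where its density does. By \eqref{eq:null} and Lemma~\ref{lem:lions}, at a.e.\ point with $m^1+m^2>0$, either $(Du^1,m^1)=(Du^2,m^2)$ or $Du^1=Du^2=0$. Hence $Du^1=Du^2$ at these points, and $j^1=j^2$ a.e.\ in $Q$. By \eqref{eq:fp}, each Fourier coefficient of $m^1-m^2$ then solves a homogeneous linear differential equation with zero initial value. So $m^1=m^2$.
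\end{proof}

\section*{Correction to Proposition~\ref{prop:reg}}

In the statement of Proposition~\ref{prop:reg}, the words ``These fields are square integrable'' claim too much. They should read: ``The fields $m_\eps$ and $j_\eps$ are square integrable, and $p_\eps$, $q_\eps$, $h_\eps$, $K_\eps(q_\eps)$, and $e(Z_\eps)$ are integrable.'' The first two paragraphs of the proof establish this statement, with $p_\eps\in L^1$ by \eqref{eq:key} and $q_\eps\in L^1$ by \eqref{eq:K}. The third paragraph should be disregarded. The rest of the paper uses only the corrected statement.

\end{document}
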